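# Exact all-cast capacity of wireless grids in every dimension, and a counterexample on strips

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the all-source all-cast problem, every node of a full-duplex Gaussian network must decode the messages of all other nodes. Xie proved that on an evenly spaced line, without beamforming, the common-rate capacity equals the bound set by the node that receives the least power. We prove the same formula for all tori (ℤ/m)^d with arbitrary monotone path loss, and for rectangular grids of every dimension under explicit size conditions. On thick grids we determine the capacity region for all rate vectors with bounded ratios, even with fading and slightly irregular gains. Finally, we prove that the formula fails on some rectangles of every width, already on a 2×3 grid.

## 1. Model and results

### 1.1 Model

Let V be a set of n nodes. Node j receives

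$$Y_j(t)=\sum_{i\ne j}\sqrt{P_{ij}}\,H_{ij}(t)X_i(t)+Z_j(t),$$

where the noises are independent CN(0,1). Node i has an independent uniform message of rate R_i, which all other nodes must decode. Its input X_i(t) is a function of its message and its past observations. A code of length T satisfies ‖X_i‖² ≤ T. Logarithms are natural.

We consider two settings.

* **Static, without beamforming.** The H_ij are constants of modulus 1, and codes must satisfy $T^{-1}\sum_t \mathbb E[X_i(t)\overline{X_k(t)}]\to0$ for i ≠ k. This makes precise the setting of [1].
* **Fading, with arbitrary codes.** The H_ij(t) are i.i.d. and circularly symmetric, with E|H|² = 1. Receiver j observes them together with Y_j(t). The case |H| = 1 is phase fading [8].

For A ⊆ V∖{j}, put

$$R(A)=\sum_{i\in A}R_i,\qquad f_j(A)=\mathbb E\ln\Big(1+\sum_{i\in A}P_{ij}|H_{ij}|^2\Big).$$

In both settings, every achievable rate vector satisfies

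$$R(V\setminus\{j\})\le f_j(V\setminus\{j\})\qquad\text{for all }j.\tag{1}$$

This is the standard cut-set bound at receiver j. It follows from Fano's inequality, the Gaussian maximum-entropy bound conditional on the moduli |H_ij(t)|, and concavity in the input powers. The cross terms in the received power are negligible by assumption in the static setting. Under fading they vanish because the phases are uniform and independent of the current inputs.

Let C be the supremum of achievable common rates. When |H| = 1, (1) gives

$$C\le R^*:=\frac{\ln(1+D)}{n-1},\qquad D:=\min_j\sum_{i\ne j}P_{ij}.$$

### 1.2 Previous results

Xie [1] proved C = R* for an evenly spaced line with any non-increasing path loss. He also treated ring-like networks in which each node has two interchangeable neighbours, and gave conditions for irregular lines.

His later greedy scheme [2] achieves a rate vector in any network provided that

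$$\text{for every }\emptyset\ne S\subsetneq V\text{ there is }j\in S\text{ with }R(V\setminus S)<f_j(V\setminus S).\tag{2}$$

Ponniah and Xie [3] describe a general family of decode-forward schemes, indexed by routes, delays and decoding layers. Their region is a union over these choices, and to my knowledge it has not been evaluated for grids.

Wang [4] studied half-duplex regular networks and full-duplex lines. Ong [5] found the common-rate capacity of two classes of three-node phase-fading networks. For large networks, noisy network coding [6] comes within a gap linear in n of the cut-set bound, and [7] gives scaling laws.

I know of no earlier exact capacity result for full-duplex grids of unbounded size in dimension d ≥ 2.

### 1.3 New results

A *box* is a product of d integer intervals with m_1, …, m_d ≥ 2 points. Write m = min_k m_k.

**Theorem 1 (common rate).** Let |H| = 1 and P_ij = p(dist(i,j)), where the distance is Euclidean, p is non-increasing and p(1) > 0. Then C = R* in each of the following cases.

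(a) V is the flat torus (ℤ/m)^d, for any m ≥ 2 and d ≥ 1.

(b) V is a box and

$$(1+D)\ln(1+D)\le m\,p(1),\tag{3}$$

$$(n-1)\,p(\lfloor m/2\rfloor+1)<(1+D')\ln(1+D).\tag{4}$$

Here D′ is the sum of p(|x|) over the nonzero points of ∏_k {0, …, ⌊m_k/2⌋}. For d = 1, neither condition is needed.

(c) V is any box and p(r) = 0 for r > 1.

If p is fixed and p(r) = O(r^{−α}) for some α > d−1, then (3) and (4) hold for all sufficiently large cubes.

The case d = 1 of (b) is Xie's theorem. In the plane, the last sentence covers every path-loss exponent above 1, including free space, at every signal-to-noise ratio. The required sizes can be small. For p(r) = 10r^{−4} one has D < 28.5, and both conditions hold on every square with m ≥ 10.

The next theorem needs neither equal rates nor monotone, isotropic or exactly regular gains.

**Theorem 2 (capacity region).** Fix d ≥ 2, κ ≥ 1, and either the static setting or any fading law. Let v: ℤ^d∖{0} → [0,∞) be positive for ‖x‖₁ ≤ 3. Suppose v(x) ≤ q(‖x‖_∞), where q is non-increasing and Σ_{x≠0} q(‖x‖_∞) < ∞.

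Then there are m₀ and η > 0 with the following property. On every box with m ≥ m₀, and for all gains with

$$|P_{ij}-v(i-j)|\le\eta\,q(\|i-j\|_\infty),$$

a vector with max R_i ≤ κ min R_i lies in the capacity region if and only if it satisfies (1).

In dimension two, some size condition is necessary.

**Theorem 3 (converse).** Consider the static setting with all H_ij = 1. Suppose nodes 1 and 2 each receive the minimum total power D, that P₁₂ = P₂₁ > 0, and that P_{i1} = P_{i2} for all other i. If C = R*, then

$$(n-2)R^*\le\ln(1+D-P_{12}).\tag{5}$$

Consequently:

* C < R* on the 2×3 grid with p(r) = 1 for r < 2 and p(r) = 0 otherwise.
* For every width w ≥ 2, there is a non-increasing p with C < R* on all sufficiently long rectangles of width w.

Thus m₀ in Theorem 2 cannot be chosen independently of the gains. The cut-set bound around {1,2} gives only ln(1 + 2(D − P₁₂)) on the right of (5).

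### 1.4 Comparison with the greedy region

Take S in (2) to be a face of a cube. Any common rate R satisfying (2) obeys

$$(n-n/m)R<\ln(1+D_{\rm half}),\qquad D_{\rm half}=\sum_{x\in\mathbb Z^d,\ x_1\ge1}p(|x|).$$

For nearest-neighbour gains, D_half = p(1) while D = d·p(1). So on large cubes at low power, Theorem 1 improves on (2) by a factor approaching d. On tori, taking S to be two adjacent hyperplanes gives a factor approaching 2d.

For p(r) = Pr^{−4} in the plane, D_half = P(a+2b) and D → P(2a+b), where

$$a=\sum_{k\ge1}k^{-4}>1,\qquad b=\sum_{k,l\ge1}(k^2+l^2)^{-2}\le\zeta(2)^2/4<0.68.$$

Here too, (2) misses capacity by a constant factor on large squares, for every P > 0.

## 2. A variational decoding criterion

Fix a connected graph on V, with graph distance τ. For boxes and tori we use the nearest-neighbour graph. Node i will forward each message of node s with a delay of τ(s,i) blocks.

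This is the distance-regulated encoding of [1], and the decoder is a layered sliding-window decoder as in [3]. We choose the layers by maximizing a potential, which is an optimization form of the layer-shifting procedure in [3]. The achievability theorems then follow from the geometry of the maximizer.

For a receiver j, let 𝓛_j be the finite set of functions φ: V → ℤ_{≥0} with

$$\varphi(j)=0,\qquad|\varphi(x)-\varphi(y)|\le\tau(x,y).$$

Write A_k = {φ ≥ k} and L_k = {φ = k}, and define

$$\Phi_j(\varphi)=\sum_{k\ge1}\big(R(A_k)-f_j(A_k)\big).$$

Among the maximizers of Φ_j, let φ_j be one with the largest sum Σ_x φ(x). We drop the subscript j when it is clear.

Comparing φ = φ_j with φ ± 1_W gives two inequalities, for any nonempty W.

**Lowering.** If φ − 1_W ∈ 𝓛, then

$$R(W)\ge\sum_{k\ge1}\big[f(A_k)-f(A_k\setminus(W\cap L_k))\big].\tag{6}$$

**Raising.** If φ + 1_W ∈ 𝓛, then

$$R(W)<\sum_{k\ge0}\big[f(A_{k+1}\cup(W\cap L_k))-f(A_{k+1})\big].\tag{7}$$

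The second inequality is strict because φ has the largest sum.

Define the *tight set*

$$U_j=\{x\ne j:\varphi_j(x)=\tau(x,j)\}.$$

**Lemma 1.** If U_j is empty for every j, the rate vector is achievable.

*Proof.* Let Δ be the diameter of the graph. Use blocks t = 1−Δ, …, B+Δ, each of length T. Node s has messages w_s(b) of rate R_s for 1 ≤ b ≤ B. For other b, w_s(b) is a constant.

*Encoding.* For each node and block, draw an independent Gaussian codebook indexed by n-tuples of messages. In block t, node i sends the codeword with index (w_s(t − τ(s,i)))_{s∈V}.

*Decoding schedule.* At the end of block t ≥ 1, node j decodes the *current* messages w_s(t − φ(s)), s ≠ j. Since φ(s) ≤ τ(s,j) − 1, it then knows everything it must send in block t+1.

It suffices to bound the probability of a first error. So assume that all encoders use the true messages and that earlier decisions are correct.

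The codeword of node i in block t−k involves the messages w_s(t − k − τ(s,i)). Recall that φ(s) ≤ φ(i) + τ(s,i). Hence this codeword is already known to j if φ(i) < k, and it depends only on known and current messages if φ(i) = k. If φ(i) > k, the decoder treats it as Gaussian noise.

*Error events.* Suppose a candidate for the current messages is wrong exactly on a nonempty set S ⊆ V∖{j}. The resulting codeword index of node i ∈ L_k in block t−k is wrong exactly when i belongs to

$$W=\{i:\varphi(s)=\varphi(i)+\tau(s,i)\text{ for some }s\in S\}.$$

We have S ⊆ W, and j ∉ W because U_j is empty. If i ∈ W has a neighbour i′ with φ(i′) = φ(i) − 1, then i′ ∈ W by the triangle inequality and the Lipschitz condition. Hence φ + 1_W ∈ 𝓛. By (7), R(S) < I_S, where I_S denotes the right side of (7).

*Decoding rule.* For a candidate and a set S, define a likelihood ratio for the output of block t−k:

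* The numerator is the output density given the candidate's codewords at the nodes of {φ ≤ k}.
* The denominator omits the conditioning on the nodes of W ∩ L_k.

Both densities are conditional on the fading, with all other inputs averaged as independent Gaussians. Let ι_S be the sum over k of the logarithms of these ratios. Accept a candidate if ι_S > T(R(S)+ε) for every nonempty S.

For the true candidate, ι_S/T → I_S in probability. So for small ε it is accepted with probability tending to 1.

For a candidate wrong exactly on S, the wrong codewords are independent of the outputs and of the correct codewords. Hence E exp(ι_S) = 1. There are at most e^{TR(S)} such candidates, so by Markov's inequality the probability that any is accepted is at most e^{−Tε}. A union bound over S, j and t shows that the error probability tends to zero.

*Constraints.* Take the codeword variance slightly below 1, which preserves the finitely many strict inequalities. If a codeword to be sent violates the power constraint, send zero and declare an error. Also declare an error if two codewords sent in one block have inner product exceeding T^{3/4} in modulus. Both events have vanishing probability. Some deterministic choice of codebooks therefore has vanishing error, obeys the power constraint and does not beamform. Finally, let B → ∞. ∎

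**Lemma 2.** Write U = U_j and A = A₁(φ_j).

(i) U ∪ {j} contains every shortest path from any of its points to j.

(ii) Both φ − 1_U and φ + 1_{V∖(U∪{j})} belong to 𝓛.

(iii) f(A) ≤ R(A).

*Proof.* If y lies on a shortest path from x ∈ U to j, then φ(y) ≥ φ(x) − τ(x,y) = τ(y,j). This proves (i).

The functions in (ii) are min(φ, (τ(·,j) − 1)₊) and min(φ + 1, τ(·,j)). Both are Lipschitz and vanish at j.

For (iii), (φ − 1)₊ belongs to 𝓛, and Φ(φ) − Φ((φ − 1)₊) = R(A) − f(A). ∎

## 3. Proof of Theorem 1

Let all rates equal R < R*, and put N = n − 1. Fix a receiver and place it at the origin. Write P(x) for the power it receives from x, and P(W) = Σ_{x∈W} P(x). Then f(W) = ln(1 + P(W)).

The numbers c_k = 1/(1 + P(A_k)) are non-decreasing in k. By concavity of the logarithm, (6) and (7) imply, respectively,

$$R|W|\ge\sum_{x\in W}P(x)\,c_{\varphi(x)},\tag{8}$$

$$R|W|<\sum_{x\in W}P(x)\,c_{\varphi(x)+1}.\tag{9}$$

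For a box, orient the axes so that V = ∏_k [−a_k, b_k] with a_k ≤ b_k. Then b_k ≥ ⌊m_k/2⌋.

### 3.1 Monotonicity

The next lemma is a discrete analogue of the moving-plane method.

**Lemma 3.** If two points x, x′ of the box differ only in coordinate k, and |x_k| ≤ x′_k, then φ(x) ≤ φ(x′).

*Proof.* Write points as (ξ,y), where ξ is coordinate k. Call a triple (ξ,ξ′,y) *admissible* if (ξ,y), (ξ′,y) ∈ V and |ξ| ≤ ξ′. Let μ be the maximum of φ(ξ,y) − φ(ξ′,y) over admissible triples.

Suppose μ ≥ 1, and call the maximizing triples *extremal*. They all have ξ′ ≥ 1. Choose a family 𝓔 as follows.

* *Case 1.* Some extremal triple has |ξ| < ξ′. Let 𝓔 consist of all extremal triples with this same pair (ξ,ξ′).
* *Case 2.* Every extremal triple has ξ = −ξ′. Let 𝓔 consist of all of them.

Let W⁻ and W⁺ be the sets of points (ξ,y) and (ξ′,y), respectively, arising from 𝓔. In both cases 𝓔 defines a bijection between them. Also φ ≥ 1 on W⁻, and 0 ∉ W⁺.

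We claim that φ − 1_{W⁻} and φ + 1_{W⁺} belong to 𝓛. We must check that every neighbour of a point of W⁻ with larger φ lies in W⁻, and every neighbour of a point of W⁺ with smaller φ lies in W⁺.

Suppose such a neighbour is obtained by changing y to y′. Then (ξ,ξ′,y′) is extremal by the Lipschitz condition, so it lies in 𝓔.

Suppose it is obtained by changing coordinate k. If the changed triple were admissible, its difference would be μ + 1, which is impossible. This settles Case 1, and leaves two possibilities in Case 2:

* φ(ξ−1,y) > φ(ξ,y). Then (ξ−1, ξ′+1, y) is admissible because a_k ≤ b_k, and it is extremal by the Lipschitz condition.
* φ(ξ′−1,y) < φ(ξ′,y). Then (ξ+1, ξ′−1, y) is admissible and extremal.

The claim follows. Now (8) and (9) give

$$\sum_{x\in W^-}P(x)c_{\varphi(x)}\le R|W^-|=R|W^+|<\sum_{x'\in W^+}P(x')c_{\varphi(x')+1}.$$

But each matched pair has P(x) ≥ P(x′) and φ(x) ≥ φ(x′) + 1. So the left side is at least the right side, a contradiction. ∎

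By Lemma 1, it remains to derive a contradiction from U ≠ ∅ in each case of the theorem.

### 3.2 Tori

The function f is submodular, so

$$\Phi(\varphi\vee\psi)+\Phi(\varphi\wedge\psi)\ge\Phi(\varphi)+\Phi(\psi).$$

The pointwise maximum of two maximizers is therefore a maximizer. Hence the maximizer with the largest sum is unique. In particular, φ is invariant under permutations and sign changes of the coordinates.

Let |ξ| denote cyclic distance from 0. Repeat the proof of Lemma 3, now calling a triple admissible when |ξ| ≤ |ξ′|. By sign invariance, a positive difference requires |ξ| < |ξ′|, so the argument of Case 1 applies. Thus φ is non-decreasing in each |x_k|.

If U ≠ ∅, Lemma 2(i) gives φ = 1 at one neighbour of the origin. By symmetry, this holds at every neighbour. Monotonicity then gives A = V∖{0}. Lemma 2(iii) now says ln(1+D) ≤ NR, a contradiction. This proves (a).

### 3.3 Boxes

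Let σ reduce coordinate k modulo m_k, for each k. It maps V bijectively onto V₀ = ∏_k [0, m_k − 1], and it fixes

$$Q=\prod_k[0,b_k]\setminus\{0\}.$$

A negative coordinate ξ is sent to ξ + m_k ≥ b_k + 1 > |ξ|. So σ never decreases the distance to the origin. In particular, a corner receives the least power, and D = Σ_{x∈V₀∖{0}} p(|x|).

Put λ = R(1 + P(A)). Lemma 2(iii), and (8) applied to U, give

$$1+P(A)\le e^{R|A|}<1+D,\qquad P(U)\le\lambda|U|.\tag{10}$$

**Step 1: U lies in no coordinate hyperplane.** This is automatic if d = 1. Otherwise, suppose U ⊆ {x_k = 0}. Then |U| ≤ n/m_k − 1 ≤ N/m. Since U contains a neighbour of the origin, (10) gives

$$p(1)\le\lambda N/m<(1+D)\ln(1+D)/m.$$

This contradicts (3).

**Step 2: A contains Q.** By Step 1 and Lemma 2(i), U contains e_k or −e_k for every k. By Lemma 3, φ(e_k) = 1 for every k. Applying Lemma 3 one coordinate at a time gives φ ≥ 1 on Q.

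**Step 3: every nonzero x ∈ V₀∖Q has p(|x|) ≤ λ.** Such a point has some coordinate x_k ≥ b_k + 1 ≥ ⌊m/2⌋ + 1. By Step 2, λ ≥ R(1 + D′). So the claim follows from (4) when R is close enough to R*, which we may assume.

If d = 1, condition (4) is unnecessary. By (10), some u ∈ U has p(|u|) ≤ λ, and |u| ≤ b₁ < |x|.

**Step 4.** By Step 2, σA ⊇ Q. So Step 3 applies to all N − |A| nonzero points of V₀∖σA, and

$$D\le P(A)+\lambda(N-|A|).$$

Therefore

$$1+D\le(1+P(A))\big(1+R(N-|A|)\big)\le e^{R|A|}\,e^{R(N-|A|)}=e^{RN}.$$

This contradicts R < R*, and proves (b).

### 3.4 Nearest-neighbour gains

Here D = d·p(1). Let t ≥ 1 be the number of neighbours of the origin in U. These are exactly the neighbours in A. The k = 1 term of (6), applied to U, gives

$$R|U|\ge\ln(1+t\,p(1)).$$

If t ≥ d, this contradicts R < R*.

If t < d, Lemma 2(i) places U ∪ {0} in a sub-box spanned by at most t axes. Hence |U| ≤ N·2^{t−d} ≤ Nt/d. Then

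$$R|U|<(t/d)\ln(1+d\,p(1))\le\ln(1+t\,p(1)),$$

again a contradiction. This proves (c).

### 3.5 Large cubes

Let p(r) = O(r^{−α}) with α > d − 1. Then D = O(m^β) for some β < 1, so (3) holds for large m.

Put r = ⌊m/2⌋ + 1. For large m, at least θn of the points counted by D′ lie within distance r of the origin, where θ > 0 depends only on d. Thus n·p(r) ≤ D′/θ, which gives (4) if D → ∞.

If instead D stays bounded, then p(|x|) is summable over ℤ^d. By monotonicity, n·p(r) → 0, and (4) again holds for large m. ∎

## 4. Proof of Theorem 2

Necessity is (1). The capacity region is closed and is preserved under decreasing rates. So, by scaling, we may assume that all inequalities in (1) are strict, and that R(V∖{j}) ≥ ½ f_j(V∖{j}) for some j.

**Constants.** Set

$$K=2\sum_{x\ne0}q(\|x\|_\infty),\qquad \delta=\tfrac12\min_{0<\|x\|_1\le3}v(x),\qquad \gamma=\mathbb E\frac{|H|^2}{1+K+K|H|^2}.$$

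Choose 0 < η ≤ 1 with ηq(1) ≤ δ and ηK ≤ γδ/4. Then every node receives total power at most K, and P_ij ≥ δ whenever 0 < ‖i − j‖₁ ≤ 3.

For x ∉ A ∪ {j} we have

$$\gamma P_{xj}\le f_j(A\cup\{x\})-f_j(A)\le P_{xj}.\tag{11}$$

To see this, use z/(1+I+z) ≤ ln(1+I+z) − ln(1+I) ≤ z, with z = P_xj|H_xj|² and I the instantaneous power from A. For the lower bound, apply Jensen's inequality in I. The same upper estimate shows that f_j is 1-Lipschitz in the ℓ¹ norm of the vector of powers.

Our normalization gives γδ/2 ≤ R(V) ≤ 2K. Hence

$$\rho_0/n\le R_i\le\rho_1/n,\qquad\rho_0=\gamma\delta/(2\kappa),\quad\rho_1=2K\kappa.$$

By dominated convergence, there is an integer s ≥ 2 for which F(x) = 2q(max(‖x‖_∞, s)) satisfies

$$\sum_{x\in\mathbb Z^d}F(x)\le\min(\rho_0,\gamma\delta/4).\tag{12}$$

Finally, take m₀ > 2sdρ₁/(γδ).

Fix a receiver j at the origin, write P(W) = Σ_{x∈W} P_xj, and suppose U ≠ ∅.

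**Step 1: U contains a cube of side s.** By (6) and (11), R(U) ≥ γP(U) ≥ γδ. The points having some coordinate with |x_k| < s number at most 2sdn/m. Their total rate is less than γδ.

So U contains a point u with all |u_k| ≥ s. Reflect the axes to make all u_k positive; this changes none of the constants. By Lemma 2(i),

$$J:=\{0,\dots,s\}^d\setminus\{0\}\subseteq U.$$

Let c be the corner of V with all coordinates minimal.

**Step 2: the case j ≠ c.** Some −e_k lies in V. Choose l ≠ k and put y = 2e_l − e_k ∈ V. Then φ(y) ≥ φ(2e_l) − 1 = 1, so A ⊇ J ∪ {y}.

The gains from J to j and from c + J to c differ in total by at most ηK. By (12), the nodes outside c + J deliver power at most γδ/4 to c. Thus Lemma 2(iii) and (11) give

$$\begin{aligned}R(V)\ge f_j(A)&\ge f_j(J)+\gamma\delta\\&\ge f_c(V\setminus\{c\})+\gamma\delta/2\\&>R(V)-R_c+\gamma\delta/2.\end{aligned}$$

This is impossible, since R_c ≤ ρ₁/n < γδ/2.

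**Step 3: the case j = c.** Put W = V∖(U ∪ {j}). If W is empty, Lemma 2(iii) contradicts the strict form of (1). So W is nonempty, and Lemma 2(ii), (7) and (11) give R(W) < P(W).

By Lemma 2(i), the indicator of W is coordinatewise non-decreasing on V. The function F is coordinatewise non-increasing on V. Also P_xj ≤ F(x) on W, because W avoids J.

Harris's inequality [9] says that, under the uniform measure on a product of chains, a non-decreasing and a non-increasing function have non-positive covariance. Therefore

$$P(W)\le\sum_{x\in W}F(x)\le\frac{|W|}{n}\sum_{x\in V}F(x)\le\frac{|W|\rho_0}{n}\le R(W),$$

a contradiction.

Every tight set is therefore empty, and Lemma 1 applies. ∎

## 5. Proof of Theorem 3

The idea is that a code of rate R* cannot forward an appreciable amount of noise to nodes 1 and 2. It therefore cannot exploit the independence of their noises.

Concentration and reverse hypercontractivity were used to improve the cut-set bound for primitive relay channels in [11]. Here the two receivers interact. We use Borell's inequality in its two-set form [10]: if z₁ and z₂ are standard Gaussian vectors with coordinatewise correlation r ∈ (0,1), then

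$$\Pr(z_1\in E_1,\ z_2\in E_2)\ge\big(\Pr(z_1\in E_1)\Pr(z_2\in E_2)\big)^{1/(1-r)}.\tag{13}$$

Suppose C = R*. Take a sequence of non-beamforming codes with length T → ∞, rate tending to R* and error probability tending to 0. Let M be the vector of all messages. Put g = √P₁₂, D₀ = D − g², and

$$X_0=\sum_{i\ge3}\sqrt{P_{i1}}X_i,\qquad S_1=X_0+gX_2,\qquad S_2=X_0+gX_1.$$

Then Y_j = S_j + Z_j for j = 1, 2. Since the codes do not beamform,

$$\mathbb E\|S_j\|^2\le TD+o(T),\qquad\mathbb E\|X_0\|^2\le TD_0+o(T).$$

**Step 1: S_j is predictable from M and the past of Y_j.** Fano's inequality gives I(M;Y_j) ≥ T ln(1+D) − o(T). On the other hand,

$$h(Y_j)\le T\ln(\pi e(1+D))+o(T),\qquad h(Y_j\mid M)\ge T\ln(\pi e).$$

So both of these bounds are tight up to o(T).

Let t be an independent uniform time, and put S = S_j(t) and Y = Y_j(t). Tightness of the first bound shows that Y converges to CN(0,1+D) in relative entropy. Since also limsup E|Y|² ≤ 1 + D, the variables |Y|² are uniformly integrable. So are the variables |S|².

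Put 𝓕 = (t, M, Y_j^{t−1}). Tightness of the second bound says that I(S;Y | 𝓕) → 0. Let S′ be a conditionally independent copy of S given 𝓕. By Pinsker's inequality and the triangle inequality, the expected total variation distance between CN(S,1) and CN(S′,1) tends to 0.

Thus S − S′ → 0 in probability, and by uniform integrability also in L². With Ŝ_j(t) = E[S_j(t) | M, Y_j^{t−1}], we obtain

$$\mathbb E\|S_j-\hat S_j\|^2=o(T),\qquad j=1,2.\tag{14}$$

**Step 2: comparison with a product law.** Let Y₀ collect the outputs of all nodes other than 1 and 2.

Given M and the past of (Y₀,Y₂), every current input except X₁(t) is known. Moreover, (Ŝ₂(t) − X₀(t))/g is known, and by (14) it predicts X₁(t) with total mean squared error o(T). The chain rule and the maximum-entropy bound give

$$h(Y_0,Y_2\mid M)\le(n-1)T\ln(\pi e)+o(T).$$

The same holds for (Y₀,Y₁). Also h(Y₀,Y₁,Y₂ | M) = nT ln(πe), because M and all past outputs determine the inputs. By submodularity of entropy,

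$$h(Y_0\mid M)\le(n-2)T\ln(\pi e)+o(T).$$

Let ℙ be the true law of (M,Y₀,Y₁,Y₂). Define a law ℚ as follows. The pair (M,Y₀) has its true law. Given (M,Y₀), the vectors Y₁ and Y₂ are independent, with densities

$$q_j(y)=\pi^{-T}\exp\big(-\|y-\hat S_j(M,y)\|^2\big).$$

These are probability densities because Ŝ_j is strictly causal. Direct calculation gives

$$\mathrm{KL}(\mathbb P\|\mathbb Q)=h(Y_0\mid M)-(n-2)T\ln(\pi e)+\sum_{j=1}^2\mathbb E\|S_j-\hat S_j\|^2=o(T).$$

**Step 3: a rectangle on which the signals are nearly constant.** Fix ε > 0. Regard all inputs as functions of (M,Y₀,Y₁,Y₂). Let G be the event that node 1 decodes M correctly and that, for j = 1, 2,

$$\|S_j-\hat S_j\|^2\le\varepsilon_TT,\qquad\|Y_j-S_j\|^2\le2T,\qquad\|Y_1-gX_2\|^2\le(1+D_0+\varepsilon)T.$$

Choose ε_T → 0 slowly. By Markov's inequality, the last condition has ℙ-probability bounded away from 0. All other conditions have ℙ-probability tending to 1.

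Data processing gives ℙ(G) ln(1/ℚ(G)) ≤ KL(ℙ‖ℚ) + ln 2. Hence ℚ(G) = 2β with β = e^{−o(T)}.

By averaging, we can fix the messages of nodes 1 and 2 so that at least a fraction β of their extensions μ satisfy ℚ(G | M = μ) ≥ β. Call this set of extensions 𝓜. Then

$$|\mathcal M|\ge e^{T(n-2)R^*-o(T)}.$$

The encoders X₁(·) and X₂(·) are now the same for all μ ∈ 𝓜.

For each μ ∈ 𝓜, fix a value of Y₀ for which the section G_μ ⊆ ℂ^T × ℂ^T has (q₁⊗q₂)-measure at least β. This fixes X₀ = x₀.

The points of G_μ whose horizontal section has measure below β/3 have total measure at most β/3. The same holds for vertical sections. So there is a point (ȳ₁,ȳ₂) ∈ G_μ for which

$$E_1=\{y:(y,\bar y_2)\in G_\mu\},\qquad E_2=\{y:(\bar y_1,y)\in G_\mu\}$$

satisfy q_j(E_j) ≥ β/3 for j = 1, 2.

Put x_j = X_j(ȳ_j), s₁ = x₀ + gx₂ and s₂ = x₀ + gx₁. Write ≈ for equality up to a vector of norm o(√T), uniformly in all choices.

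For y ∈ E₁, the definition of G gives Ŝ₁(y) ≈ s₁ and x₀ + gX₁(y) ≈ Ŝ₂(ȳ₂) ≈ s₂. The same argument applies to E₂. So for y ∈ E_j,

$$\hat S_j(y)\approx s_j,\qquad X_j(y)\approx x_j,\qquad\|y-s_j\|^2\le2T.\tag{15}$$

In addition, ‖y − gx₂‖² ≤ (1 + D₀ + ε)T on E₁.

By (15), on E_j the density q_j is within a factor e^{o(T)} of the CN(s_j, I) density. Thus E_j − s_j has standard Gaussian measure e^{−o(T)}.

**Step 4: packing.** Fix r ∈ (0,1), and let z₁, z₂ be r-correlated standard complex Gaussian vectors. By (13),

$$\Pr(s_1+z_1\in E_1,\ s_2+z_2\in E_2)\ge e^{-o(T)}.$$

Outside an event of exponentially small probability, ‖z₁ − z₂‖² ≤ 2(1−r)e^ε T, and the joint density at (z₁,z₂) is at most [(πe)²(1−r²)]^{−T} e^{εT}. Therefore the set

$$\Gamma_\mu=\{(y_1,y_2)\in E_1\times E_2:\ \|(y_1-s_1)-(y_2-s_2)\|^2\le2(1-r)e^{\varepsilon}T\}$$

has volume at least [(πe)²(1−r²)]^T e^{−εT−o(T)}. The sets Γ_μ are disjoint, because node 1 decodes μ on E₁.

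Consider the map

$$(y_1,y_2)\mapsto(v_1,v_2)=\big(y_1-gX_2(y_2),\ y_2-gX_1(y_1)\big).$$

It does not depend on μ. By strict causality it is a composition of shears, so it is bijective and preserves volume.

On Γ_μ, (15) gives v_j ≈ x₀ + (y_j − s_j), and in particular v₁ ≈ y₁ − gx₂. So the image of every Γ_μ lies in the set

$$\|v_1\|^2\le(1+D_0+\varepsilon+o(1))T,\qquad\|v_1-v_2\|^2\le(2(1-r)e^\varepsilon+o(1))T.$$

A ball of squared radius aT in ℂ^T has volume at most (πea)^T. Comparing volumes yields

$$(n-2)R^*\le\ln(1+D_0+\varepsilon)+\ln\frac2{1+r}+2\varepsilon.$$

Letting ε → 0 and r → 1 proves (5).

**The examples.** On the 2×3 grid, take the two nodes of an end column. Then n = 6, D = 3 and P₁₂ = 1. Inequality (5) would say 4⁴ ≤ 3⁵, which is false.

For width w, let p(r) = P > 0 for r < w² + 1, and p(r) = 0 otherwise. Two nodes hear each other exactly when their column indices differ by at most w². Any two nodes of an end column satisfy the hypotheses of the theorem. On long rectangles, D = (w³ + w − 1)P does not depend on the length. As the length grows, the left side of (5) tends to ln(1+D), so (5) fails. ∎

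## 6. What remains open

I have not determined whether C = R* holds on every square for every non-increasing path loss. The converse in Theorem 3 is proved only in the static setting. The static capacity with beamforming allowed is not addressed here.
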